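\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{contribution}{Contribution}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Dom}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for invariance of regeneration-enriched Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Restore process interrupts a Markov process with generator $Q$ and restarts it from a distribution $\mu$. Wang, Pollock, Roberts and Steinsaltz showed that a target $\pi$ can be made invariant in this way when $Q^*\pi+C\mu\ge0$, for symmetric diffusions and jump processes under regularity conditions. They left open a unified proof. We show that for every Borel right process and all probability measures $\pi$ and $\mu$, this inequality, in integrated form, is necessary and sufficient. The regeneration mechanism is unique. It is the usual rate whenever that rate is defined, and otherwise it is a limit of bounded rates. For diffusions and jump processes we determine exactly when the rate computed from the formal adjoint is correct. For Feller dynamics we identify all attainable targets and the least possible frequency of regeneration.
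\end{abstract}

\section{Introduction}

This paper concerns the \emph{Restore} process $X$ of \citet{WPRS}. It follows a Markov process $Y$, the \emph{local dynamics}, and at a state-dependent \emph{regeneration rate} $\kappa$ it starts afresh from a \emph{regeneration distribution} $\mu$. If $Y$ has generator $Q$, then formally $X$ has generator
\[
 f\mapsto Qf+\kappa\,(\mu(f)-f).
\]
A formal calculation suggests that a target distribution $\pi$ is invariant for $X$ when
\begin{equation}\label{eq:formal}
 \kappa\pi=Q^*\pi+C\mu,
\end{equation}
where the constant $C>0$ is large enough to make the right-hand side nonnegative. Since $Y$ need not preserve $\pi$, this is a flexible way to design Monte Carlo samplers.

\citet{WPRS} justify \eqref{eq:formal} in two settings, by different arguments. For symmetric diffusions they assume conditions on the heat kernel, a positive $C^2$ target, square-integrable densities, a continuous rate, two operator domain conditions and a moment bound. For jump processes they assume that the total jump rate is in $L^2(\pi)$. In their conclusions they point to the lack of a unified proof, and to other local dynamics such as deterministic flows. Since then \citet{McKimm} have developed an adaptive version of the sampler. \citet{Holl} has identified the generator of a general concatenation of Markov processes and given sufficient conditions for invariance, and \citet{HSS} apply this to rendering. Our aim is a condition that is both necessary and sufficient, with no regularity required of $\pi$, $\mu$ or $\kappa$.

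Two things must be settled first. One is the meaning of $Q^*$: with the formal adjoint, \eqref{eq:formal} can give the wrong answer even for smooth data on the line. The other is that $Q^*\pi+C\mu$ need not have a density with respect to $\pi$. For Brownian motion this happens as soon as the target density has a convex kink. The process must then regenerate according to a local time, or in other examples on hitting a set. We therefore allow regeneration to be governed by a multiplicative functional, which we call a \emph{regeneration rule}.

Our main observation is that invariance is equivalent to a Skorokhod embedding problem. One kills $Y$ at unit rate, starts it from the measure $\pi+C\mu$, and asks that it stop with distribution $Q^*\pi+C\mu$. This brings classical potential theory to bear. \citet{Rost} characterised the possible stopping distributions of a Markov process. \citet{AM}, building on \citet{Azema}, realised them by left-continuous multiplicative functionals and proved a uniqueness result. Proposition~\ref{prop:AM} below is in substance the theorem of Rost and Az\'ema--Meyer, and we claim no novelty for it. We prove it in the Appendix in the form we need, because the construction is used again. It is not needed for the invariance of a process with an ordinary rate.

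A second relevant line of work starts with \citet{Ech}, who obtained stationary solutions of martingale problems from the adjoint equation. \citet{KS} extended this to singular jump mechanisms. Those theorems produce some stationary solution, and a separate uniqueness argument is needed to identify it with a given Markov process. We use a result of this type in Section~\ref{sec:mp}, in such a way that uniqueness is required only for $Y$.

\subsection{Summary of results}

Section~\ref{sec:restore} defines the process. Write $(P_t)$ for the semigroup of $Y$. The \emph{intensity} of a stationary Restore process is its mean number of regenerations per unit time. In Section~\ref{sec:inv} we prove the following.

\begin{contribution}[Invariance: Theorem~\ref{thm:main}]
Let $Y$ be any Borel right process, let $\pi,\mu$ be any probability measures and let $C>0$. There is a regeneration rule which makes $\pi$ invariant, with intensity at most $C$, if and only if
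\[
 \pi P_t-\pi+C\int_0^t\mu P_s\,\dd s\ge0\qquad\text{for all }t\ge0.
\]
At most one such rule has intensity $C$. If \eqref{eq:formal} holds for a Borel function $\kappa\ge0$, with $Q^*$ as in Definition~\ref{def:adj}, then regeneration at rate $\kappa$ makes $\pi$ invariant.
\end{contribution}

In practice $\kappa$ is computed from the formal adjoint. This is legitimate exactly when one scalar identity holds.

\begin{contribution}[Formal rates: Theorems~\ref{thm:mp}, \ref{thm:jump}, Corollary~\ref{cor:sde}]
Let $Y$ be a nonexplosive jump process, or a nonexplosive diffusion with locally Lipschitz coefficients, possibly degenerate or nonreversible. Suppose the formal rate $\kappa$ is nonnegative, and locally bounded in the diffusion case. Then $\pi$ is invariant if and only if $\pi(\kappa)=C$. This identity is automatic for coefficients of linear growth, and for L\'evy processes.
\end{contribution}

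Section~\ref{sec:limit} treats ergodic averages. In Section~\ref{sec:practical} we turn to the choice of $\mu$ and to approximation.

\begin{contribution}[Attainable targets: Theorem~\ref{thm:min}]
Let $Y$ be Feller. Then $\pi$ is invariant for some Restore process if and only if
$C^*:=\sup_{t>0}\|\pi P_t-\pi\|_1/(2t)$ is finite. The least possible intensity is $C^*$.
\end{contribution}

\begin{contribution}[Bounded rates: Theorem~\ref{thm:bounded}]
The exact regeneration time is an almost sure limit of regeneration times with bounded rates. For each $\alpha>0$ an explicit rate bounded by $\alpha$ has bias at most $2C/(\alpha+C)$, and the order $1/\alpha$ cannot be improved in general.
\end{contribution}

Section~\ref{sec:ex} gives examples and Section~\ref{sec:concl} discusses limitations. The longer proofs are in the Appendix.

\section{The Restore process}\label{sec:restore}

Let $E$ be a separable metric space. Functions on $E$ are Borel. For a measure $\eta$ we write $\eta(f)=\int f\,\dd\eta$, $g\eta$ for the measure with density $g$, and $\|\eta\|_1=\sup_{|f|\le1}|\eta(f)|$. Let $\Omega$ be the space of right-continuous paths in $E$, with coordinates $Y_t$ and shifts $\theta_t$. Let $\F$ be generated by the coordinates, and let $(\F_t)$ be the right-continuous filtration they generate.

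\begin{assumption}[Local dynamics]\label{ass:Y}
$(\P_x)_{x\in E}$ is a Borel family of laws on $(\Omega,\F)$, with $\P_x(Y_0=x)=1$, under which $Y$ is strong Markov with respect to $(\F_t)$.
\end{assumption}

This is assumed throughout. It covers every Borel right process. If the lifetime can be finite, we treat the cemetery as an isolated absorbing state.

For a finite measure $\sigma$ put $\P_\sigma=\int\sigma(\dd x)\P_x$, without normalisation. Let $U^\alpha=\int_0^\infty e^{-\alpha t}P_t\,\dd t$ and $U=U^1$. For a finite signed measure $\eta$ and any $\alpha>0$,
\begin{equation}\label{eq:charge}
 \eta U^\alpha=0\quad\Longrightarrow\quad\eta=0.
\end{equation}
Indeed, the resolvent equation gives $\eta U^\beta=0$ for all $\beta$, and $\beta U^\beta f\to f$ boundedly as $\beta\to\infty$ for bounded continuous $f$.

\begin{definition}[Adjoint]\label{def:adj}
For a finite measure $\pi$, we write $\pi\in\Dom(Q^*)$ and $Q^*\pi=q$ if $q$ is a finite signed measure and $\pi P_t-\pi=\int_0^tqP_s\,\dd s$ for all $t\ge0$.
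\end{definition}

Taking Laplace transforms gives
\begin{equation}\label{eq:adj}
 (\alpha\pi-q)U^\alpha=\pi
\end{equation}
for every $\alpha>0$. Conversely, \eqref{eq:adj} for one $\alpha$ implies $Q^*\pi=q$, because $U^\alpha P_t-U^\alpha=\int_0^t(\alpha U^\alpha-I)P_s\,\dd s$. The measure $q$ is unique by \eqref{eq:charge}, and $q(1)=0$.

\begin{definition}[Regeneration rule]
A \emph{rule} for a finite measure $\sigma$ is an adapted, nonincreasing, left-continuous process $L\ge0$ with $L_0=1$ such that, $\P_\sigma$-almost surely,
\[
 L_{s+t}=L_s\cdot L_t\circ\theta_s\qquad\text{for all }s,t\ge0.
\]
Its \emph{lifetime} is $\tau=\inf\{t:L_t\le e^{-\xi}\}$, where $\xi\sim\mathrm{Exp}(1)$ is independent of $Y$.
\end{definition}

Every rate $\kappa:E\to[0,\infty)$ defines a rule
\begin{equation}\label{eq:rate}
 L_t=\exp\Big(-\int_0^t\kappa(Y_s)\,\dd s\Big),
\end{equation}
whose lifetime is the one used by \citet{WPRS}. For any rule put $M_t=L_{t+}=\P(\tau>t\mid Y)$, so that $M_{s+t}=L_s\cdot M_t\circ\theta_s$. Put
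\[
 S_tf(x)=\E_x[M_tf(Y_t)],\qquad V^\alpha=\int_0^\infty e^{-\alpha t}S_t\,\dd t,\qquad V=V^1.
\]
For any finite measure $\eta$, the strong Markov property at $\tau$ gives
\begin{equation}\label{eq:dynkin}
 \eta U^\alpha=\eta V^\alpha+\E_\eta[e^{-\alpha\tau};Y_\tau\in\cdot\,]\,U^\alpha .
\end{equation}
Here and below, an expression discounted to an infinite time is zero.

Now fix probability measures $\pi$ and $\mu$. Unless stated otherwise, a rule means a rule for $\pi+\mu$. Take independent copies $(Y^{(i)},\tau^{(i)})_{i\ge0}$ of $(Y,\tau)$, the \emph{tours}, with the first started from $\pi$ and the others from $\mu$. Set $T_0=0$ and $T_{i+1}=T_i+\tau^{(i)}$. The Restore process is
\[
 X_t=Y^{(i)}_{t-T_i},\qquad T_i\le t<T_{i+1},
\]
sent to a cemetery outside $E$ at time $\sup_iT_i$. Tours of length zero are allowed, and are counted. With $R=\sum_{i\ge1}\P(T_i\in\cdot\,)$, the law of $X_t$ on $E$ is
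\begin{equation}\label{eq:law}
 \pi S_t+\int_{[0,t]}\mu S_{t-s}\,R(\dd s).
\end{equation}
A tour that has survived to age $s$ survives a further time $t$ with conditional probability $(M_t/M_0)\circ\theta_s$, so $X$ is a time-homogeneous Markov process. We say that $\pi$ is \emph{invariant} if $\P_\pi(\tau=0)=0$ and $X_t\sim\pi$ for all $t\ge0$.

\begin{lemma}\label{lem:intensity}
If $\pi$ is invariant, then $R(\dd s)=c\,\dd s$ for some $c\in[0,\infty)$, called the \emph{intensity}, and $\pi=\pi S_t+c\int_0^t\mu S_s\,\dd s$ for all $t$.
\end{lemma}

\begin{proof}
Let $g_t(x)=\E_x[M_t/M_0]$, with $0/0=0$. The probability of no regeneration in $(s,s+t]$ is $\E[g_t(X_s)]=\pi(g_t)=\P_\pi(\tau>t)$. So the wait for the first regeneration after $s$ has the law of $T_1$, and hence $R(s,s+t]=R(0,t]$. Also $R\{0\}=0$. If $\P_\mu(\tau>0)>0$, the renewal measure $R$ is locally finite. Otherwise the first regeneration would send $X$ to the cemetery, so $R=0$. Thus $R$ is a finite multiple of Lebesgue measure, and the identity follows from \eqref{eq:law}.
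\end{proof}

\section{Invariance}\label{sec:inv}

\begin{theorem}[Invariance]\label{thm:main}
Let $\pi,\mu$ be probability measures on $E$ and let $C>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\pi P_t-\pi+C\int_0^t\mu P_s\,\dd s\ge0$ for all $t\ge0$.
\item $\pi\in\Dom(Q^*)$ and $\nu:=Q^*\pi+C\mu\ge0$.
\item Some rule satisfies the balance equation
\begin{equation}\label{eq:balance}
 \pi=\pi S_t+C\int_0^t\mu S_s\,\dd s,\qquad t\ge0.
\end{equation}
\item Some rule makes $\pi$ invariant, with intensity at most $C$.
\end{enumerate}
When they hold, so do the following.
\begin{enumerate}[(a)]
\item The rule in (iii) is unique up to a $\P_{\pi+\mu}$-null set, and it makes $\pi$ invariant. Its intensity is $C$, except that it may be $0$ if $\pi$ is invariant for $Y$.
\item If $\nu=\kappa\pi$ for some $\kappa:E\to[0,\infty)$, this rule is \eqref{eq:rate}.
\item Let $J$ be a Markov kernel with $\nu J=C\mu$. Under this rule, suppose that a tour ending at $Y_\tau=y$ is followed by one started from $J(y,\cdot)$. Then $T_i\to\infty$ almost surely, and again $X_t\sim\pi$ for all $t$.
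\end{enumerate}
\end{theorem}

We first reduce the balance equation to a statement about one discounted tour.

\begin{lemma}\label{lem:balance}
Let $\sigma=\pi+C\mu$. A rule satisfies \eqref{eq:balance} if and only if $\sigma V=\pi$. In that case $(\alpha\pi+C\mu)V^\alpha=\pi$ for every $\alpha>0$.
\end{lemma}

\begin{proof}
The Laplace transform of \eqref{eq:balance} is $(\alpha\pi+C\mu)V^\alpha=\pi$. Conversely, let $\sigma V=\pi$ and let $f$ be bounded. The Markov property gives $\sigma S_{s+t}f=\E_\sigma[L_s\,S_tf(Y_s)]$, and $L_s=M_s$ for all but countably many $s$. Hence
\[
 \pi S_tf=\sigma VS_tf=e^t\int_t^\infty e^{-s}\sigma S_sf\,\dd s .
\]
This function of $t$ is absolutely continuous and equals $\pi(f)$ at $t=0$. Its derivative is $\pi S_tf-\sigma S_tf=-C\mu S_tf$ almost everywhere, which is \eqref{eq:balance}.
\end{proof}

For ordinary rates, the equation $\sigma V=\pi$ follows from the Feynman--Kac perturbation identity.

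\begin{lemma}\label{lem:rate}
Let $\sigma,w$ be finite measures and let $\kappa:E\to[0,\infty)$ satisfy $w(\kappa)<\infty$ and $w=(\sigma-\kappa w)U$. Then the rule \eqref{eq:rate} has $\sigma V=w$.
\end{lemma}

\begin{proof}
First let $\kappa$ be bounded, and allow $\sigma$ to be signed. The identity $1-L_t=\int_0^t\kappa(Y_s)L_{t-s}\circ\theta_s\,\dd s$ gives $Uf=Vf+U(\kappa Vf)$. Integrating against $\sigma-\kappa w$ yields $w=(\sigma-\kappa w)V+(\kappa w)V=\sigma V$.

In general, apply this to the rate $\kappa\wedge n$, with resolvent $V_n$, and to the signed measure $\sigma-(\kappa-n)^+w$. We get $\|\sigma V_n-w\|_1\le w((\kappa-n)^+)\to0$, while $\sigma V_n\downarrow\sigma V$.
\end{proof}

The general case rests on the embedding theorem described in the introduction.

\begin{proposition}[Rost; Az\'ema and Meyer]\label{prop:AM}
Let $\sigma,\pi$ be finite measures with $\pi\le(\sigma+k\pi)U^{k+1}$ for all integers $k\ge1$. Then there is a rule for $\sigma$ with $\sigma V=\pi$, and it is unique up to a $\P_\sigma$-null set.
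\end{proposition}

\begin{proof}
See Appendices~\ref{app:exist} and~\ref{app:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\rho=C\mu$ and $\sigma=\pi+\rho$.

Assume (i). Multiplying by $\alpha e^{-\alpha t}$ and integrating gives
\begin{equation}\label{eq:resineq}
 \pi\le(\alpha\pi+\rho)U^\alpha,\qquad\alpha>0.
\end{equation}
For $\alpha=k+1$ this is the hypothesis of Proposition~\ref{prop:AM}. With Lemma~\ref{lem:balance} we obtain (iii), and the uniqueness in (a).

Assume (iii), and let $\nu=\E_\sigma[e^{-\tau};Y_\tau\in\cdot\,]$. By Lemma~\ref{lem:balance} and \eqref{eq:dynkin}, $\pi=(\sigma-\nu)U$. By \eqref{eq:adj} this says that $Q^*\pi=\nu-\rho$, so (ii) holds. Under (ii), the left-hand side of (i) is $\int_0^t\nu P_s\,\dd s\ge0$. Thus (i), (ii) and (iii) are equivalent. Statement (b) follows from Lemmas~\ref{lem:rate} and~\ref{lem:balance}.

Next we prove (c). We have $(\alpha\pi+\rho)V^\alpha=\pi=(\alpha\pi+\rho-\nu)U^\alpha$. So \eqref{eq:dynkin} and \eqref{eq:charge} show that $\E_{\alpha\pi+\rho}[e^{-\alpha\tau};Y_\tau\in\cdot\,]=\nu$ for every $\alpha>0$. Divide by $\alpha$ and invert the Laplace transform:
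\begin{equation}\label{eq:exit}
 \P_\pi(\tau\in\dd t,Y_\tau\in\dd y)+\int_0^\infty\P_\rho(s+\tau\in\dd t,Y_\tau\in\dd y)\,\dd s=\dd t\,\nu(\dd y).
\end{equation}
Let $\Gamma_n(\dd t,\dd x)=\sum_{i=1}^n\P(T_i\in\dd t,Y^{(i)}_0\in\dd x)$ on $[0,\infty)\times E$, with $\Gamma_0=0$. Then $\Gamma_{n+1}$ is the image under $J$ of
\[
 \P_\pi(\tau\in\dd t,Y_\tau\in\dd y)+\int\Gamma_n(\dd s,\dd x)\,\P_x(s+\tau\in\dd t,Y_\tau\in\dd y).
\]
By induction, \eqref{eq:exit} and $\nu J=\rho$ give $\Gamma_n\le\dd t\otimes\rho$ for all $n$. So the expected number of regenerations up to time $t$ is at most $Ct$, and $T_i\to\infty$. The law of $X_t$ is
\[
 \pi S_t+\int_{[0,t]\times E}\Gamma_\infty(\dd s,\dd x)\,S_{t-s}(x,\cdot)\ \le\ \pi S_t+\int_0^t\rho S_{t-s}\,\dd s\ =\ \pi .
\]
Both sides are probability measures, so they are equal. This proves (c).

Since $\nu(1)=C$, we may take $J(y,\cdot)=\mu$. Also $\P_\pi(\tau=0)=0$, by \eqref{eq:balance} at $t=0$. So $\pi$ is invariant with some intensity $c\le C$, and (iii) implies (iv). If $c<C$, comparing Lemma~\ref{lem:intensity} with \eqref{eq:balance} gives $\int_0^t\mu S_s\,\dd s=0$, and so $\pi S_t=\pi$ for all $t$. Then $\tau=\infty$ under $\P_\pi$, so $c=0$ and $\pi P_t=\pi$. This completes (a).

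Finally, (iv) implies (i) by Lemma~\ref{lem:intensity}, since $S_t\le P_t$.
\end{proof}

For the process as originally defined, the theorem takes the following form.

\begin{corollary}[Ordinary rates]\label{cor:rate}
Let $\kappa:E\to[0,\infty)$. Regeneration at rate $\kappa$ makes $\pi$ invariant if
\[
 \pi(\kappa)<\infty\qquad\text{and}\qquad Q^*\pi=\kappa\pi-\pi(\kappa)\mu .
\]
These conditions are also necessary, provided that $\int_0^t\kappa(Y_s)\,\dd s<\infty$ for all $t$, $\P_{\pi+\mu}$-almost surely. In that case the intensity is $\pi(\kappa)$.
\end{corollary}

\begin{proof}
If $\pi(\kappa)>0$, sufficiency is Theorem~\ref{thm:main} with $C=\pi(\kappa)$. If $\pi(\kappa)=0$, then $\pi P_t=\pi$ and there are no regenerations.

Conversely, let $\pi$ be invariant with intensity $c$, and put $\sigma=\pi+c\mu$. The Laplace transform of the identity in Lemma~\ref{lem:intensity} gives $\sigma V=\pi$. Since $L$ is absolutely continuous, $\E_\sigma[e^{-\tau}f(Y_\tau)]=\sigma V(\kappa f)=\pi(\kappa f)$ for $f\ge0$. So $\pi(\kappa)<\infty$, and \eqref{eq:dynkin} gives $Q^*\pi=\kappa\pi-c\mu$. This measure has total mass zero, so $c=\pi(\kappa)$.
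\end{proof}

\begin{remark}\label{rem:memory}
Letting the tours remember their past yields no further targets. Suppose $T$ is any randomised stopping time with $\pi(f)=C\,\E_\mu\int_0^Tf(Y_s)\,\dd s$ for all $f\ge0$. Then
\[
 \pi(f)\le C\,\E_\mu\int_0^{T+t}f(Y_s)\,\dd s=C\int_0^t\mu P_sf\,\dd s+\pi P_tf,
\]
which is (i).
\end{remark}

\subsection{Diffusions, flows and L\'evy processes}\label{sec:mp}

We now express (i) through test functions. They need not form a core, either for $X$ or for $Y$.

\begin{assumption}[Martingale problem]\label{ass:mp}
$E$ is locally compact, $D$ is a dense subalgebra of $C_0(E)$, and $Q:D\to C_0(E)$ is linear. Under each $\P_x$, $Y$ solves the martingale problem for $Q$. Every c\`adl\`ag solution in the one-point compactification of $E$ which starts in $E$ has the law of $Y$ with the same initial distribution.
\end{assumption}

We use Proposition~4.9.19 of \citet{EK}, a consequence of Echeverr\'ia's theorem. It concerns a linear operator $\mathcal A$ on $C_0$ of a locally compact separable space which satisfies the positive maximum principle, has a dense algebra as its domain, and has a well-posed martingale problem. It states that a family of probability measures with $\lambda_t(f)=\lambda_0(f)+\int_0^t\lambda_s(\mathcal Af)\,\dd s$, for all $f$ in the domain, is determined by $\lambda_0$.

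\begin{theorem}\label{thm:mp}
Under Assumption~\ref{ass:mp}, conditions (i)--(iv) hold if and only if there is a measure $\nu\ge0$ with
\begin{equation}\label{eq:weak}
 \nu(E)=C\qquad\text{and}\qquad\pi(Qf)+C\mu(f)=\nu(f),\quad f\in D.
\end{equation}
In that case $\nu=Q^*\pi+C\mu$.
\end{theorem}

\begin{proof}
Put $\sigma=\pi+C\mu$. The martingale property gives $U(f-Qf)=f$ for $f\in D$. Under (ii) we have $\pi=(\sigma-\nu)U$, and applying this to $f-Qf$ gives \eqref{eq:weak}.

Conversely, assume \eqref{eq:weak}. Then $w=(\pi+\nu U)/(1+C)$ and $\bar\sigma=\sigma/(1+C)$ are probability measures, and
\begin{equation}\label{eq:w}
 w(f-Qf)=\bar\sigma(f),\qquad f\in D.
\end{equation}
By \eqref{eq:adj} it suffices to prove $w=\bar\sigma U$. Adjoin an isolated point $o$ to $E$. For functions whose restriction to $E$ lies in $D$, set $\mathcal Af=Qf$ on $E$ and $\mathcal Af(o)=\bar\sigma(f)-f(o)$. The domain is a dense algebra. The positive maximum principle holds at $o$ by inspection, and on $E$ because $Qf=\lim_{t\downarrow0}(P_tf-f)/t$ pointwise.

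Any solution of the martingale problem for $\mathcal A$ has a c\`adl\`ag modification in the one-point compactification \citep[Corollary~4.3.7]{EK}. Since $\mathcal A1_{\{o\}}=-1_{\{o\}}$, it never jumps into $o$, and if started there it stays for an $\mathrm{Exp}(1)$ time. Optional stopping shows that it then jumps to an independent point with law $\bar\sigma$. Once in $E$ it evolves as $Y$, by Assumption~\ref{ass:mp}. This description also constructs a solution, so the problem is well posed.

The solution with initial law $\frac12(\delta_o+w)$ has marginals
\[
 \tfrac12\Big(e^{-t}\delta_o+wP_t+\int_0^te^{-s}\bar\sigma P_{t-s}\,\dd s\Big).
\]
Differentiating and using \eqref{eq:w}, one sees that the probability measures
\[
 \tfrac12\Big(e^{-t}\delta_o+e^{-t}w+2\int_0^te^{-s}wP_{t-s}\,\dd s\Big)
\]
solve the forward equation for $\mathcal A$ with the same initial value. So the two families agree. Integrating against $e^{-t}\dd t$ gives $wU+\frac12\bar\sigma U=\frac12w+wU$, as required.
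\end{proof}

On $\R^d$ take $D=C_c^\infty$, and let $Q^\dagger\pi$ denote the distribution $f\mapsto\pi(Qf)$. Thus $Q^\dagger$ is the formal adjoint.

\begin{corollary}\label{cor:sde}
Let $Y$ be a L\'evy process, or a nonexplosive solution of $\dd Y_t=b(Y_t)\dd t+\varsigma(Y_t)\dd B_t$ with $b,\varsigma$ locally Lipschitz. Suppose that $\nu=Q^\dagger\pi+C\mu$ is nonnegative, and hence a Radon measure.
\begin{enumerate}[(a)]
\item Conditions (i)--(iv) hold if and only if $\nu(\R^d)=C$. This is automatic for L\'evy processes, and when $b$ and $\varsigma$ grow at most linearly.
\item If $\nu=\kappa\pi$ with $\kappa$ locally bounded, then regeneration at rate $\kappa$ makes $\pi$ invariant if and only if $\pi(\kappa)=C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assumption~\ref{ass:mp} is standard in both cases. For a L\'evy process, $C_c^\infty$ is a core of the Feller generator. For the equation, the martingale problem stopped on leaving a ball is well posed, and there is no explosion. Theorem~\ref{thm:mp} now gives the equivalence in (a).

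Let $\chi\in C_c^\infty$ be radially nonincreasing and equal to $1$ near $0$, and put $\chi_n=\chi(\cdot/n)$. For L\'evy processes, and under linear growth, $Q\chi_n$ is uniformly bounded and tends to $0$ pointwise. Hence $\nu(\chi_n)=\pi(Q\chi_n)+C\mu(\chi_n)\to C$.

Sufficiency in (b) follows from (a) and Theorem~\ref{thm:main}. If $\pi$ is invariant, Corollary~\ref{cor:rate} gives $Q^*\pi=\kappa\pi-\pi(\kappa)\mu$. Applying \eqref{eq:adj} with $\alpha=1$ to $f-Qf$ shows that $Q^*\pi=Q^\dagger\pi$, so $\pi(\kappa)=C$.
\end{proof}

The choice $\varsigma=0$ gives deterministic flows. The symmetric diffusions of \citet{WPRS} have $\varsigma=I$ and a smooth gradient drift. For Brownian motion and for stable or unstable Ornstein--Uhlenbeck processes, which are their examples, the only hypothesis left is $\kappa\ge0$.

\subsection{Jump processes}

\begin{theorem}\label{thm:jump}
Let $Y$ be a nonexplosive jump process with holding rate $\lambda:E\to[0,\infty)$ and jump kernel $K$. Let $\kappa:E\to[0,\infty)$ satisfy
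\begin{equation}\label{eq:jump}
 (\lambda+\kappa)\pi=(\lambda\pi)K+C\mu,
\end{equation}
where both sides may have infinite mass. Then regeneration at rate $\kappa$ makes $\pi$ invariant if and only if $\pi(\kappa)=C$. This holds in particular if $\pi(\lambda)<\infty$.
\end{theorem}

\begin{proof}
Put $\sigma=\pi+C\mu$, $r=1+\lambda+\kappa$ and $H(x,\cdot)=\lambda(x)K(x,\cdot)/r(x)$. Decomposing a tour at its jumps gives $r(\sigma V)=\sum_{n\ge0}\sigma H^n$, the minimal nonnegative solution of $\eta=\sigma+\eta H$. By \eqref{eq:jump}, $r\pi$ is also a solution, so $\pi\ge\sigma V$. Since $Y$ is nonexplosive, $\kappa(Y)$ is locally integrable in time, and hence $\sigma V(1+\kappa)=\sigma(1)=1+C$. If $\pi(\kappa)=C$, it follows that $\pi=\sigma V$. Lemma~\ref{lem:balance} and Theorem~\ref{thm:main} then give invariance.

Conversely, if $\pi$ is invariant, the proof of Corollary~\ref{cor:rate} gives $\pi=(\pi+c\mu)V$ with $c=\pi(\kappa)$. So $r\pi=\pi+c\mu+(r\pi)H$. Comparing with \eqref{eq:jump} on the sets $\{r\le n\}$ gives $c=C$. For the last assertion, take total masses in \eqref{eq:jump}.
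\end{proof}

\section{Limiting properties}\label{sec:limit}

The balance equation also yields the convergence of ergodic averages, without assuming that the invariant distribution is unique.

\begin{proposition}\label{prop:lln}
Let a rule satisfy \eqref{eq:balance}. Suppose there is no Borel set $F$ with $\pi(F)>0=\mu(F)$ such that $1_F\pi$ is invariant for $Y$. Then $\E_\mu[\tau]=1/C$, and for $f\in L^1(\pi)$ the Restore process started from $\mu$ satisfies
\[
 \frac1t\int_0^tf(X_s)\,\dd s\to\pi(f)\qquad\text{almost surely.}
\]
\end{proposition}

The hypothesis holds, for instance, if $\pi\ll\mu$ or if $Y$ has no invariant distribution.

\begin{proof}
Letting $t\to\infty$ in \eqref{eq:balance} gives $\pi=h+C\int_0^\infty\mu S_s\,\dd s$, where $h$ is the decreasing limit of $\pi S_t$. In particular $\E_\mu[\tau]\le1/C$. Let $p(x)=\P_x(\tau=\infty)$ and $F=\{p=1\}$. Then $\mu(p)=0$, and $\mu S_sp\le\E_\mu[L_sp(Y_s)]=\mu(p)=0$. Hence $(\pi-h)(p)=0$ and $h(p)=\pi(p)=h(1)$. So $h=1_F\pi$ and $\mu(F)=0$.

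Under $\P_h$ we have $L\equiv1$. Therefore $hP_t=hS_t\le\pi$, and $hP_t$ is carried by $F$ because $hP_tp=h(p)=h(1)$. Thus $hP_t\le h$, and equality holds since the masses agree. By hypothesis $h=0$, so $\pi(f)=C\,\E_\mu\int_0^\tau f(Y_s)\,\dd s$. The renewal--reward theorem, applied to $f^+$ and $f^-$, completes the proof.
\end{proof}

\section{Practical considerations}\label{sec:practical}

\subsection{Minimal regeneration and attainable targets}

We now fix $Y$ and $\pi$ and let $\mu$ vary. \citet{WPRS} found the smallest $C\mu$ that makes their rate nonnegative. The next result shows that the same choice is optimal among all rules, and so, by Remark~\ref{rem:memory}, among all ways of stopping independent tours. It also says when any choice exists. Put
\[
 C^*=\sup_{t>0}\frac{\|\pi P_t-\pi\|_1}{2t}.
\]
If $C^*=0$, no regeneration is needed.

\begin{theorem}\label{thm:min}
Suppose $C^*>0$.
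\begin{enumerate}[(a)]
\item Some $\mu$ and some rule make $\pi$ invariant if and only if $\pi\in\Dom(Q^*)$. The least intensity is then $C^*$. It is attained only by $\mu^*=(Q^*\pi)^-/C^*$, and by exactly one rule.
\item If $E$ is locally compact and $(P_t)$ is a Feller semigroup on $C_0(E)$, then $\pi\in\Dom(Q^*)$ if and only if $C^*<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Intensity $0$ is impossible, since $\pi$ is not invariant for $Y$. By Theorem~\ref{thm:main}, a pair $(\mu,C)$ satisfies (iv) if and only if $q=Q^*\pi$ exists and $C\mu\ge q^-$. We have $\|\pi P_t-\pi\|_1\le t\|q\|_1$, and $(\pi P_tf-\pi(f))/t\to q(f)$ as $t\downarrow0$ for bounded continuous $f$. Hence $\|q\|_1=2C^*$. Since $q(1)=0$, we get $q^-(1)=C^*$. This proves (a), with uniqueness of the rule coming from Lemma~\ref{lem:intensity} and Theorem~\ref{thm:main}(a).

The remaining half of (b) is the classical argument for the Favard class of an adjoint semigroup \citep{BB}. If $C^*<\infty$, the measures $(\pi P_t-\pi)/t$ have a weak$^*$ limit point $q$ in $C_0(E)^*$ as $t\downarrow0$. For $f\in C_0(E)$ we have $Uf\in C_0(E)$, and $(P_tUf-Uf)/t\to Uf-f$ uniformly. So $qU=\pi U-\pi$, which is \eqref{eq:adj}.
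\end{proof}

For the processes of Corollary~\ref{cor:sde} for which the mass condition is automatic, the attainable targets are those for which $Q^\dagger\pi$ is a finite signed measure. For Brownian motion the condition is that $\Delta\pi$ be a finite signed measure.

\begin{remark}
Part (b) can fail without the Feller property. Let $Y$ move to the right at unit speed on $(0,\infty)$, and let $\pi=\mathrm{Exp}(1)$. Then $C^*=1$. Condition (i), evaluated on $(0,t)$, requires $1-e^{-t}\le Ct\,\mu((0,t))$, which fails for small $t$.
\end{remark}

\subsection{Bounded regeneration rates}

Bounded rates can be simulated by Poisson thinning. The rules of Theorem~\ref{thm:main} all lie in their closure.

\begin{theorem}\label{thm:bounded}
Assume (i), and let $\tau$ be the lifetime of the rule in (iii).
\begin{enumerate}[(a)]
\item There are bounded rates whose lifetimes $\tau_n$, defined with the same $\xi$, converge to $\tau$ almost surely under $\P_{\pi+\mu}$.
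\item For $\alpha>0$ put $w_\alpha=(\alpha\pi+C\mu)U^\alpha$ and $\kappa_\alpha=\alpha(1-\dd\pi/\dd w_\alpha)\in[0,\alpha]$. Regeneration from $\mu$ at rate $\kappa_\alpha$ has invariant distribution $\pi_\alpha=\alpha w_\alpha/(\alpha+C)$, and
\[
 \|\pi_\alpha-\pi\|_1\le\frac{2C}{\alpha+C}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a) see Appendix~\ref{app:bounded}. By \eqref{eq:resineq}, $w_\alpha\ge\pi$, and $w_\alpha$ has mass $1+C/\alpha$. By \eqref{eq:adj}, $Q^*w_\alpha=\alpha w_\alpha-\alpha\pi-C\mu=\kappa_\alpha w_\alpha-C\mu$. So Theorem~\ref{thm:main} applies to $\pi_\alpha$, with constant $\alpha C/(\alpha+C)$. The bound follows from $\pi_\alpha\ge\alpha\pi/(\alpha+C)$.
\end{proof}

To see that the order $1/\alpha$ is optimal, let $Y$ move to the right at unit speed on $\R$. Let $\pi$ be uniform on $[0,1]$, $\mu=\delta_0$ and $C=1$, so that (i) holds. If $\pi'$ is invariant for a rate bounded by $\alpha\ge1$, then $\pi'[1,\infty)\ge e^{-1}\pi'[1-1/\alpha,\infty)$. This forces $\|\pi'-\pi\|_1\ge1/((1+e)\alpha)$.

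\section{Examples}\label{sec:ex}

\subsection{A formal rate that fails}

Let $\dd Y_t=-Y_t^3\,\dd t+\dd B_t$, which is symmetric and nonexplosive. Let $\pi=\mu$ be the standard Cauchy distribution and let $C=1$. The formal rate is
\[
 \kappa(x)=1+\frac{3x^2-1}{(1+x^2)^2}+\frac{3x^2+x^4}{1+x^2}.
\]
It is smooth and nonnegative, but $\pi(\kappa)=\infty$. By Corollary~\ref{cor:sde}, $\pi$ is not invariant. So the mass condition cannot be dropped.

\subsection{Targets with kinks}

Let $Y$ be Brownian motion on $\R$, with occupation densities $\ell^y_t$, and assume (i). The resolvent has a bounded, positive, continuous density. So $m=(\pi+C\mu)U$ and $\pi=m-\nu U$ have continuous densities $m(y)>0$ and $\pi(y)$. The additive functional $A_t=\int\ell_t^y\,\nu(\dd y)/m(y)$ satisfies \eqref{eq:W} in the Appendix with $u=\pi/m$, because $\E_x\int e^{-t}\dd\ell^y_t$ is the resolvent density. Step~4 of Appendix~\ref{app:exist} then gives the rule explicitly:
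\[
 L_t=\exp\Big(-\int\frac{\ell_t^y}{\pi(y)}\,\nu(\dd y)\Big),\qquad\nu=\tfrac12\pi''+C\mu,
\]
with $0/0=0$.

For the bimodal target $\pi(x)\propto e^{-||x|-1|}$ we find $\mu^*=\frac12(\delta_{-1}+\delta_1)$ and $\nu=\frac12\pi+\pi(0)\delta_0$, so that $L_t=\exp(-t/2-\ell^0_t)$. Since $Q^*\pi$ has a positive atom, Corollary~\ref{cor:rate} shows that no locally bounded rate makes this target invariant, whatever $\mu$ is. For $\pi(x)=(1-|x|)^+$ we find $\mu^*=\delta_0$ and $C^*=1$, and the process regenerates on reaching $\pm1$.

\section{Conclusions}\label{sec:concl}

With the adjoint of Definition~\ref{def:adj}, the inequality $Q^*\pi+C\mu\ge0$ describes exactly what regeneration can achieve, for arbitrary strong Markov local dynamics. For a rate computed from the formal adjoint, in the settings of Section~\ref{sec:inv}, all that remains to be checked is $\pi(\kappa)=C$.

Some questions are not addressed here. We give no rates of convergence, and least intensity need not mean least asymptotic variance. When $\nu$ is singular, the rule is obtained by a limiting argument, and its exact simulation is a separate problem. Finally, targets outside $\Dom(Q^*)$, such as a uniform distribution on an interval with Brownian dynamics, would need a different construction, for instance one in which regeneration times accumulate.

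\appendix
\section{Proofs}

We use two standard tools. Call a random measure $B$ on $[0,\infty)$ \emph{adapted} if it is a countable sum of random measures $B_k$ with $B_k[0,t]$ finite and $\F_t$-measurable. This class is stable under multiplication by nonnegative progressive processes. For such $B$, any finite measure $\eta$ and any $\F$-measurable $\Phi\ge0$,
\begin{equation}\label{eq:SM}
 \E_\eta\int\Phi\circ\theta_t\,B(\dd t)=\E_\eta\int\E_{Y_t}[\Phi]\,B(\dd t).
\end{equation}
This is the strong Markov property at the times $\inf\{t:B_k[0,t]>r\}$, integrated over $r$.

Second, let $\mathcal H=L^2(\P_\sigma\otimes e^{-t}\dd t)$. By Mazur's lemma, a bounded sequence in $\mathcal H$ has \emph{forward convex combinations}, the $n$th formed from finitely many terms of index at least $n$, which converge in $\mathcal H$ and almost everywhere. Its use below is modelled on proofs of the Doob--Meyer theorem such as that of \citet{BSV}.

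\subsection{Proof of Proposition~\ref{prop:AM}: existence}\label{app:exist}

Step~1 is Rost's theorem. Steps~2 and~3 give Az\'ema's representation of a measure by a left additive functional.

\paragraph{Step 1: a randomised stopping time.}
Put $w_k=(\sigma+k\pi)U^{k+1}\ge\pi$, and write $k(w_k-\pi)=\kappa_kw_k$ with $0\le\kappa_k\le k$. The resolvent equation gives $w_k=(\sigma-\kappa_kw_k)U$. By Lemma~\ref{lem:rate},
\[
 w_k(f)=\E_\sigma\int_0^\infty e^{-t}N^k_tf(Y_t)\,\dd t,\qquad N^k_t=\exp\Big(-\int_0^t\kappa_k(Y_s)\,\dd s\Big).
\]
Since $w_k\ge\pi$ and $w_k(1)\to\pi(1)$, we have $\|w_k-\pi\|_1\to0$. Take convergent forward convex combinations of the $N^k$, and let $N$ be their pointwise upper limit. It is adapted and nonincreasing. The time $T=\inf\{t:N_t\le e^{-\xi}\}$ satisfies $\pi(f)=\E_\sigma\int_0^Te^{-t}f(Y_t)\,\dd t$.

Put $\nu=\E_\sigma[e^{-T};Y_T\in\cdot\,]$ and $m=\sigma U$. The strong Markov property gives
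\begin{equation}\label{eq:rost}
 \pi+\nu U=m,\qquad\E_\nu[\Phi]=\E_\sigma[e^{-T}\Phi\circ\theta_T]\quad\text{for }\Phi\ge0.
\end{equation}

\paragraph{Step 2: a random measure representing $\nu$.}
Since $k\nu U^{k+1}\le km$, we can write $k\nu U^{k+1}=a_km$ with $a_k\ge0$ bounded. Note that $(a_km)U=\nu U-\nu U^{k+1}\le m$. The processes $Z^k_t=\int_0^ta_k(Y_s)\,\dd s$ therefore satisfy
\[
 \|Z^k\|_{\mathcal H}^2=2m(a_kUa_k)\le2m(a_k)\le2\nu(1).
\]
Replace the $a_n$ by forward convex combinations, so that $Z^n$ converges in $\mathcal H$ and almost everywhere. The measures $\nu_n=a_nm$ satisfy $\|\nu_nU-\nu U\|_1\to0$, and each is an average over $s$ of the measures $e^{-s}\nu P_s$.

On every path let $Z_t=\limsup_nZ_t^n$. Let $A$ be the adapted random measure with $A[0,t)=Z_{t-}$ for $t>0$, given no mass from the time $\inf\{t:Z_t=\infty\}$ onwards. That time is infinite $\P_\sigma$-almost surely. Define
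\[
 Wf(x)=\E_x\int_{[0,\infty)}e^{-t}f(Y_t)\,A(\dd t).
\]
For bounded $f\ge0$, \eqref{eq:SM} and Fubini's theorem give
\[
 \sigma WUf=\E_\sigma\int_0^\infty e^{-t}f(Y_t)Z_t\,\dd t=\lim_n\nu_nUf=\nu Uf.
\]
Taking $f=1$ shows that $\sigma W$ is finite, and then $\sigma W=\nu$ by \eqref{eq:charge}.

\paragraph{Step 3: additivity, including at atoms.}
Consider a path on which $Z^n_t$ has a finite limit for almost every $t$. For every $s$, we have $Z_t\circ\theta_s=Z_{s+t}-\liminf_nZ^n_s$ for almost every $t$. Hence $\Phi=\int_{(0,\infty)}e^{-t}A(\dd t)$ satisfies, $\P_\sigma$-almost surely,
\[
 e^{-s}\Phi\circ\theta_s=\int_{(s,\infty)}e^{-t}A(\dd t)\qquad\text{for all }s.
\]
Let $h(x)=\E_x[\Phi]$. By \eqref{eq:rost}, $e^{-s}\nu P_sh=\E_\sigma\int_{(T+s,\infty)}e^{-t}A(\dd t)$, which is finite and nonincreasing in $s$. So $\nu_n(h)\le\nu(h)<\infty$. By \eqref{eq:SM} and $\sigma W=\nu$, this inequality reads
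\[
 \E_\sigma\int e^{-t}Z^n_t\,A(\dd t)\le\E_\sigma\int e^{-t}A[0,t)\,A(\dd t)<\infty .
\]
On the other hand, $\liminf_nZ_t^n\ge A[0,t)$ for all $t$. So the negative part of $Z^n_t-A[0,t)$ tends to zero in $L^1(\P_\sigma(\dd\omega)e^{-t}A(\omega,\dd t))$ by dominated convergence. By the last display, so does the positive part.

Along a subsequence, therefore, almost surely $Z_t^n\to A[0,t)$ at every atom $t$ of $A$. At all other $t$ this follows from monotonicity. Redefine $Z$ and $A$ from this subsequence, which changes $A$ only on a $\P_\sigma$-null set.

Let $G$ be the set of paths on which $Z^n_t\to A[0,t)<\infty$ for all $t$. It has full $\P_\sigma$-measure. Since each $Z^n$ is additive, $G$ is stable under shifts, and on $G$
\[
 A[0,t)\circ\theta_s=A[s,s+t)\qquad\text{for all }s,t\ge0.
\]
By \eqref{eq:rost}, an identity between random variables that holds on $G$ also holds $\P_\nu$-almost surely. Moreover $\nu Wf=\E_\sigma\int_{[T,\infty)}e^{-t}f(Y_t)A(\dd t)\le\nu(f)$ for $f\ge0$. So there is a Borel function $u:E\to[0,1]$ with
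\begin{equation}\label{eq:W}
 \sigma W=\nu,\qquad\nu W=(1-u)\nu .
\end{equation}

\paragraph{Step 4: the rule.}
For $\eps>0$ let $B^\eps(\dd t)=A(\dd t)/(u(Y_t)+\eps)$, with diffuse part $B^{\eps,c}$, and put
\[
 L^\eps_t=\exp\big(-B^{\eps,c}[0,t)\big)\prod_{s<t}\big(1+B^\eps\{s\}\big)^{-1}.
\]
This is a rule, multiplicative on $G$. Write $M^\eps$ and $V_\eps$ for the associated objects. On $G$ we have $1/M^\eps_t=1+\int_{[0,t]}B^\eps(\dd s)/L^\eps_s$, that is,
\[
 1-M^\eps_t=\int_{[0,t]}M^\eps_{t-s}\circ\theta_s\,B^\eps(\dd s).
\]
Multiply by $e^{-t}f(Y_t)$ with $f\ge0$ bounded, integrate, and use \eqref{eq:SM}. For $\eta=\sigma$ and for $\eta=\nu$ we obtain
\[
 \eta Uf-\eta V_\eps f=\eta W\Big(\frac{V_\eps f}{u+\eps}\Big).
\]
All terms are finite, so the same holds for $\eta=(1+\eps)\sigma-\nu$. For this $\eta$, \eqref{eq:W} gives $\eta W=(u+\eps)\nu$, and the right-hand side is $\nu V_\eps f$. Hence
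\[
 (1+\eps)\sigma V_\eps=\eta U=\pi+\eps m .
\]
As $\eps\downarrow0$, $L^\eps$ decreases to an adapted process $L$ which is multiplicative on $G$. An infimum of nonincreasing left-continuous functions is left-continuous, so $L$ is a rule. Dominated convergence gives $\sigma V=\pi$.\qed

\subsection{Proof of Proposition~\ref{prop:AM}: uniqueness}\label{app:unique}

Let $L,L'$ be rules for $\sigma$ with $\sigma V=\sigma V'$. By \eqref{eq:dynkin} and \eqref{eq:charge}, their discounted exit distributions agree. Hence
\begin{equation}\label{eq:same}
 \E_\sigma[e^{-\tau}\Phi\circ\theta_\tau]=\E_\sigma[e^{-\tau'}\Phi\circ\theta_{\tau'}]\qquad\text{for }\Phi\ge0.
\end{equation}
Pathwise statements below hold $\P_\sigma$-almost surely.

\paragraph{Step 1: the rules vanish at the same time.}
Let $\zeta=\inf\{t:L_t=0\}$, and define $\zeta'$ likewise. We have $t+\zeta\circ\theta_t\ge\zeta$ for all $t$, with equality if $L_t>0$. By left-continuity $L_\tau>0$ when $\tau<\infty$, while $\tau=\infty$ implies $\zeta=\infty$. So \eqref{eq:same} with $\Phi=e^{-\zeta}$ gives
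\[
 \E_\sigma[e^{-\zeta}]=\E_\sigma[\exp(-\tau'-\zeta\circ\theta_{\tau'})],
\]
which forces $\tau'+\zeta\circ\theta_{\tau'}=\zeta$. In particular $\tau'\le\zeta$. Since $\tau'\uparrow\zeta'$ as $\xi\uparrow\infty$, we get $\zeta'\le\zeta$. By symmetry $\zeta=\zeta'$, and
\begin{equation}\label{eq:zeta}
 s+\zeta\circ\theta_s=s+\zeta'\circ\theta_s=\zeta\qquad\text{for }s\in\{\tau,\tau'\}.
\end{equation}

\paragraph{Step 2: the hazards have the same mean.}
With $M_{0-}=1$, put $B(\dd t)=-1_{\{t<\zeta\}}\,\dd M_t/M_t$, and define $B'$ from $M'$ and $\zeta'$. Then
\begin{equation}\label{eq:hazard}
 \frac1{M_t}=1+\int_{[0,t]}\frac{B(\dd s)}{M_{s-}},\qquad t<\zeta,
\end{equation}
and similarly for $B'$. For $s<\zeta$, the measures $B\circ\theta_s$ and $B'\circ\theta_s$ are the translates of the restrictions of $B$ and $B'$ to $[s,\infty)$. By \eqref{eq:zeta}, this also holds at $s=\tau$ and $s=\tau'$ when these are finite.

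We claim that for $g\ge0$,
\begin{equation}\label{eq:transfer}
 \E_\sigma\int e^{-t}M_t\,g(Y_t)B'(\dd t)=\E_\sigma\int e^{-t}M'_t\,g(Y_t)B'(\dd t).
\end{equation}
Put $\varphi=V'1$. By \eqref{eq:SM} and \eqref{eq:hazard},
\[
 \E_\sigma\int e^{-t}\varphi(Y_t)B'(\dd t)=\E_\sigma\int_0^\zeta e^{-t}(1-M'_t)\,\dd t<\infty.
\]
So if $g\le n\varphi$, then $\Phi=\int e^{-t}g(Y_t)B'(\dd t)$ is integrable, and subtracting each side of \eqref{eq:same} from $\E_\sigma[\Phi]$ gives \eqref{eq:transfer}. Next, $(\int_0^\infty e^{-r}M'_r\,\dd r)\circ\theta_t>0$ for $t<\zeta$. Applying \eqref{eq:SM} to the measure $1_{\{\varphi(Y_t)=0\}}B'(\dd t)$ shows that this measure vanishes. Monotone convergence along $g\wedge n\varphi$ now proves the claim.

The right-hand side of \eqref{eq:transfer} is $\E_\sigma[e^{-\tau'}g(Y_{\tau'});\tau'<\zeta]$. By \eqref{eq:zeta}, and \eqref{eq:same} with $\Phi=g(Y_0)1_{\{\zeta>0\}}$, this equals $\gamma(g):=\E_\sigma[e^{-\tau}g(Y_\tau);\tau<\zeta]$. Writing $v_t=e^{-t}M_t$, we conclude that
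\begin{equation}\label{eq:gamma}
 \E_\sigma\int v_t\,g(Y_t)B(\dd t)=\gamma(g)=\E_\sigma\int v_t\,g(Y_t)B'(\dd t).
\end{equation}

\paragraph{Step 3: an energy identity.}
Let $\Psi=M_0^{-1}\int v_t\,(B+B')(\dd t)$, with $\Psi=0$ if $M_0=0$, and let $\psi(x)=\E_x[\Psi]$. For $s<\zeta$ we have $v_s\Psi\circ\theta_s=\int_{[s,\infty)}v_t\,(B+B')(\dd t)$. Thus $\E_\sigma[v_\tau\psi(Y_\tau);\tau<\zeta]\le2\gamma(1)$, and so $\psi<\infty$ $\gamma$-almost everywhere.

Fix $n$, put $g=1_{\{\psi\le n\}}$ and $\Delta(\dd t)=g(Y_t)(B-B')(\dd t)$, and consider
\[
 I=\E_\sigma\iint v_{s\vee t}\,\Delta(\dd s)\Delta(\dd t).
\]
By \eqref{eq:SM} and \eqref{eq:gamma}, the integral converges absolutely, with bound $4\gamma(g\psi)$. Splitting it into $t\ge s$ and $t<s$ gives
\[
 I=\E_\sigma\int v_s\,\Psi_1\circ\theta_s\,\Delta(\dd s),\qquad
 \Psi_1=\frac1{M_0}\Big(\int_{[0,\infty)}+\int_{(0,\infty)}\Big)v_t\,\Delta(\dd t),
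\]
where we set $\Psi_1=0$ if $M_0=0$ or $\Psi=\infty$. Since $|\Psi_1|\le2\Psi$, \eqref{eq:SM} lets us replace $\Psi_1\circ\theta_s$ by $\E_{Y_s}[\Psi_1]$, which is bounded where $g(Y_s)=1$. Then \eqref{eq:gamma} gives $I=0$.

On the other hand, Fubini's theorem gives
\[
 I=\E_\sigma\int_{(0,\infty)}\big(\Delta[0,r)\big)^2\,(-\dd v_r)\ \ge\ \E_\sigma\int_0^\zeta\big(\Delta[0,r)\big)^2e^{-r}M_r\,\dd r .
\]
Hence $\Delta=0$. Letting $n\to\infty$, and using \eqref{eq:gamma} for the set $\{\psi=\infty\}$, we get $B=B'$. The linear equation \eqref{eq:hazard} determines $M$ on $[0,\zeta)$, and $M=M'=0$ on $[\zeta,\infty)$. So $L=L'$.\qed

\subsection{Proof of Theorem~\ref{thm:bounded}(a)}\label{app:bounded}

By uniqueness, $L$ is the rule constructed in Appendix~\ref{app:exist} for $\sigma=\pi+C\mu$. Let $\mathcal K$ be the closure in $\mathcal H$ of the rules \eqref{eq:rate} with bounded $\kappa$. We show that $L\in\mathcal K$.

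On $G$, the measures $a_n(Y_s)\dd s$ converge to $A$ on every interval $[r,r')$. Let $g\ge0$ be bounded and continuous, so that $g(Y)$ is right-continuous. For any $\delta>0$, we can partition $[0,t)$ into countably many intervals $[r,r')$ on each of which $g(Y)$ oscillates by less than $\delta$. By Scheff\'e's lemma, the masses of these intervals converge in $\ell^1$. Therefore
\[
 \int_0^t(ga_n)(Y_s)\,\dd s\to\int_{[0,t)}g(Y_s)\,A(\dd s),
\]
and so the process $\exp(-\int_{[0,t)}g(Y_s)A(\dd s))$ lies in $\mathcal K$. Since $\sigma W=\nu$, approximation in $L^1(\nu)$ extends this to all bounded Borel $g\ge0$.

On $G$ we have $-\log L^\eps_t=\int_{[0,t)}\Phi\circ\theta_s\,A(\dd s)$, where
\[
 \Phi=\frac1{A\{0\}}\log\Big(1+\frac{A\{0\}}{u(Y_0)+\eps}\Big),
\]
read as $1/(u(Y_0)+\eps)$ when $A\{0\}=0$. This variable is bounded and $\F_0$-measurable. By Blumenthal's zero--one law, it equals $g(Y_0)$ almost surely under every $\P_x$, where $g(x)=\E_x[\Phi]$. By \eqref{eq:SM} applied to $|\Phi-g(Y_0)|$, we may replace $\Phi\circ\theta_s$ by $g(Y_s)$. Hence $L^\eps\in\mathcal K$, and so $L\in\mathcal K$.

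Thus some sequence of rules with bounded rates converges to $L$ almost everywhere. By monotonicity, it almost surely converges at every continuity point of $L$. Then $\tau_n\to\tau$ unless $L$ equals $e^{-\xi}$ on an interval. Given $Y$ there are only countably many such levels, so this exception has probability zero.\qed

\begin{thebibliography}{99}

\bibitem[Az\'ema(1972)]{Azema}
J.~Az\'ema. Quelques applications de la th\'eorie g\'en\'erale des processus. I. \emph{Invent. Math.}, 18:293--336, 1972.

\bibitem[Az\'ema and Meyer(1974)]{AM}
J.~Az\'ema and P.-A. Meyer. Une nouvelle repr\'esentation du type de Skorohod. \emph{S\'eminaire de probabilit\'es}, 8:1--10, 1974.

\bibitem[Beiglb\"ock et~al.(2012)]{BSV}
M.~Beiglb\"ock, W.~Schachermayer and B.~Veliyev. A short proof of the Doob--Meyer theorem. \emph{Stochastic Process. Appl.}, 122:1204--1209, 2012.

\bibitem[Butzer and Berens(1967)]{BB}
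P.~L. Butzer and H.~Berens. \emph{Semi-Groups of Operators and Approximation}. Springer, 1967.

\bibitem[Echeverr\'ia(1982)]{Ech}
P.~Echeverr\'ia. A criterion for invariant measures of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 61:1--16, 1982.

\bibitem[Ethier and Kurtz(1986)]{EK}
S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[Holl(2024)]{Holl}
S.~Holl. Concatenation of Markov processes. arXiv:2410.17384, 2024.

\bibitem[Holl et~al.(2025)]{HSS}
S.~Holl, G.~Singh and H.-P. Seidel. Jump Restore light transport. \emph{ACM Trans. Graph.}, 44(6), 2025. arXiv:2409.07148.

\bibitem[Kurtz and Stockbridge(2001)]{KS}
T.~G. Kurtz and R.~H. Stockbridge. Stationary solutions and forward equations for controlled and singular martingale problems. \emph{Electron. J. Probab.}, 6(17):1--52, 2001.

\bibitem[McKimm et~al.(2025)]{McKimm}
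H.~McKimm, A.~Q. Wang, M.~Pollock, C.~P. Robert and G.~O. Roberts. Sampling using adaptive regenerative processes. \emph{Bernoulli}, 31, 2025. arXiv:2210.09901.

\bibitem[Rost(1971)]{Rost}
H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.}, 14:1--16, 1971.

\bibitem[Wang et~al.(2021)]{WPRS}
A.~Q. Wang, M.~Pollock, G.~O. Roberts and D.~Steinsaltz. Regeneration-enriched Markov processes with application to Monte Carlo. \emph{Ann. Appl. Probab.}, 31(2):703--735, 2021. arXiv:1910.05037.

\end{thebibliography}

\end{document}
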